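\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\BMP}{\mathscr B}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\begin{document}
\title{Descent invariance of canonical sheaves beyond the GKM-condition}
\author{Claude}
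\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanini lifted the equality $P_{y,w}=P_{ys,w}$ to the stalks of the canonical sheaf on a Bruhat graph, assuming the GKM-condition and the invertibility of $2$. For every Kac-Moody Weyl group and every noetherian local ring we find a necessary and sufficient condition for her conclusion to hold throughout a lower interval. For affine Weyl groups we decide it for each single $w$, apart from some cases in characteristic $2$ and $3$.
\end{abstract}
\maketitle

\section{Introduction}
The Kazhdan-Lusztig polynomials of a Coxeter system $(\W,\SR)$ satisfy $P_{y,w}=P_{ys,w}$ whenever $s\in\SR$ and $ws<w$ (\cite{KL}). More generally, if $J\subseteq\SR$ generates a finite group $\W_J$ and $w$ is maximal in $w\W_J$, then $P_{y,w}$ depends only on $y\W_J$ and is one of the parabolic polynomials of Deodhar (\cite{Deo}).

For a Weyl group, Braden and MacPherson (\cite{BM}) realised $P_{y,w}$ as the graded rank of the stalk at $y$ of a sheaf $\BMP_w$ on the Bruhat graph $\MG_w$ of $[e,w]$, the \emph{canonical sheaf}. This sheaf can be built over any noetherian local ring $k$, and in characteristic $p$ it is the basis of Fiebig's approach to Lusztig's conjecture (\cite{Fie11}). The theory is usually developed under the \emph{GKM-condition}: the roots labelling two edges with a common vertex must be linearly independent over $k$. Under this condition Fiebig and Williamson (\cite{FW}) identified the stalks of $\BMP_w$ with those of a parity sheaf (\cite{JMW}). For an affine Weyl group and a field of characteristic $p$, however, the condition holds for only finitely many $w$.

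Lanini (\cite{La12}, Theorems 6.1 and 6.2) proved, directly from the definition, that
\begin{equation}\label{eq_main}
\BMP_w^y\cong\BMP_w^{ys}\qquad\text{for all }y\leq w,\text{ if }ws<w,
\end{equation}
together with the analogue of Deodhar's formula. Her proofs use the GKM-condition and $2\in k^\times$. The statement \eqref{eq_main} makes sense for every $k$, so one may ask whether any hypothesis is needed. We show that one is, and we determine it.

Write $\alpha_t$ for the positive root of a reflection $t$. We call an edge joining $x$ and $xt$ \emph{$s$-bad} if $t\neq s$ and $\alpha_t,\alpha_s$ are linearly dependent over $k$.

\vspace{2mm}
\textbf{Theorem \ref{thm_main}.} \emph{Let $\W$ be a Kac-Moody Weyl group, $k$ a noetherian local ring and $ws<w$. Then $\BMP_v^y\cong\BMP_v^{ys}$ for all $y\leq v\leq w$ with $vs<v$ if and only if $\MG_w$ has no $s$-bad edge.}
\vspace{2mm}

The sufficiency is a special case of an isomorphism of sheaves (Theorem \ref{thm_pull}), which contains both of Lanini's theorems and allows residue characteristic $2$. Its proof extends her argument with invariants, which goes back to Fiebig, by using Schubert classes in place of eigenspaces. The main new point is the necessity. It produces counterexamples to \eqref{eq_main} already for $G_2$ in characteristic $3$.

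In the affine case we can treat each element on its own.

\vspace{2mm}
\textbf{Theorem \ref{thm_aff}.} \emph{Let $\W$ be affine and $k$ a field of characteristic $p>0$. Assume that $p\geq5$, or $p=3$ and $\W$ is not of type $\widetilde G_2$, or $p=2$ and the Cartan matrix is symmetric. Let $ws<w$.
\begin{itemize}
\item[(i)] If $|\SR|\geq3$, then \eqref{eq_main} holds if and only if $\MG_w$ has no $s$-bad edge.
\item[(ii)] If $|\SR|=2$, then \eqref{eq_main} holds if and only if $\ell(w)\leq p$ or $p$ divides $\ell(w)$.
\end{itemize}}
\vspace{2mm}

In case (i) it follows that \eqref{eq_main} fails for all but finitely many $w$. For indefinite types and for the excluded characteristics we have no criterion for a single $w$. The one in (i) is false in general, by (ii) and Example \ref{ex_G2}.

Finally, Lanini's work was motivated by the question of when the stalks of $\BMP_w$ have the expected graded ranks (\cite{La12}, Question 4.1). Over $\ZZ_p$ these ranks are the $p$-Kazhdan-Lusztig polynomials, by \cite{FW}. On a lower interval, the failure of \eqref{eq_main} turns out to be the only obstruction to computing them over $\FF_p$.

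\vspace{2mm}
\textbf{Theorem \ref{thm_red}.} \emph{The following are equivalent: \eqref{eq_main} holds over $\FF_p$ for every $v\leq w$ and every descent of $v$; the edges ending at any $v\leq w$ have pairwise independent labels over $\FF_p$; and $\BMP_{v,\FF_p}\cong\BMP_{v,\ZZ_p}\otimes\FF_p$ for every $v\leq w$.}
\vspace{2mm}

The second condition is the one used by Harada, Henriques and Holm (\cite{HHH}) to compute equivariant cohomology with constant coefficients.

\subsection*{Structure of the paper} Sections 2 and 3 fix the notation and collect general facts on canonical sheaves. The sufficiency of our condition is proved in Section 4 and its necessity in Section 5. The last section deals with affine Weyl groups.

\section{Bruhat graphs}
Let $(\W,\SR)$ be the Weyl group of a symmetrisable Kac-Moody algebra, $\T$ its set of reflections and $Q$ its root lattice. The \emph{Bruhat graph} has vertex set $\W$ and an edge $E:x\to tx$ with label $l(E)=\alpha_t$ whenever $t\in\T$ and $x<tx$. Its full subgraph on $[e,w]$ is $\MG_w$. (In \cite{La12} the labels are coroots, which amounts to transposing the Cartan matrix.)

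For $J\subseteq\SR$ let $\W^J$ be the set of minimal representatives of $\W/\W_J$, and $\pi:\W\to\W^J$ the order preserving projection. The \emph{parabolic Bruhat graph} has an edge $x\to\pi(tx)$ with label $\alpha_t$ whenever $x\in\W^J$ and $x<\pi(tx)$. The edges of the Bruhat graph lying over it are $xu\to txu$, for $u\in\W_J$.

Let $k$ be a noetherian local ring, $Q_k=Q\otimes k$ and $S=\Sym(Q_k)$, with $Q_k$ in degree $2$. Two real roots are \emph{independent} if they are $k$-linearly independent in $Q_k$. Every real root $\beta$ belongs to a basis of $Q$, so $S/\beta S$ is a polynomial ring over $k$. In such a ring every zero divisor is killed by a non-zero scalar (McCoy's theorem). Hence
\begin{equation}\label{eq_nzd}
\text{if $\alpha,\beta$ are independent, then $\alpha$ is not a zero divisor on $S/\beta S$.}
\end{equation}
In particular, an element of a free $S$-module which is divisible by each of several pairwise independent roots is divisible by their product.

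\begin{defin}
Let $s\in\SR$ and $t\in\T$. The edge joining $x$ and $xt$ is \emph{$s$-bad} if $t\neq s$ and $\alpha_t,\alpha_s$ are not independent.
\end{defin}

Equivalently, an edge at $x$ is $s$-bad if it does not join $x$ to $xs$ and its label is not independent of $x(\alpha_s)$. Left multiplication by $\W$ and right multiplication by $s$ permute the unoriented $s$-bad edges.

\begin{exa}
The GKM-condition excludes $s$-bad edges for every $s$. So there are none if $k$ is a domain of characteristic zero, such as $\ZZ_2$. On the other hand, let $s\not\leq v$. The edges of $\MG_{vs}$ are those of $\MG_v$, their right translates by $s$, and the edges $x\to xs$. None is $s$-bad, whatever $k$ is, although $\MG_v$ need not satisfy the GKM-condition.
\end{exa}

\section{Braden-MacPherson sheaves}
The material of this section is essentially standard (cf.\ \cite{BM}, \cite{Fie08}, \cite{FW}). We include the arguments to make clear that the GKM-condition is not used.

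\subsection{Pure sheaves} Let $R$ be either a graded polynomial ring over $k$, in which case all modules are graded, or a noetherian local ring. Let $\m$ be its maximal (homogeneous) ideal. Consider a finite directed graph without directed cycles, with vertex set $\V$ and labels in $\m$. We order $\V$ by directed paths and call the upper sets \emph{open}.

A \emph{sheaf} $\F$ consists of $R$-modules $\F^x$ and $\F^E$ with $l(E)\F^E=0$, and of maps $\rho_{x,E}:\F^x\to\F^E$ for the two ends $x$ of each edge $E$. The module $\Gamma(\I,\F)$ of \emph{sections} over $\I\subseteq\V$ consists of the families $(m_x)_{x\in\I}$ whose images agree on every edge inside $\I$. The sheaf is \emph{flabby} if every section over an open set extends to $\V$. Let
\[
d_x:\F^x\longrightarrow\bigoplus_{E:x\to y}\F^E
\]
be given by the $\rho_{x,E}$, and let $\F^{\delta x}$ be the image of $\Gamma(\{>x\},\F)$ in the same sum.

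\begin{lem}\label{lem_chain}
Let $\emptyset=\I_0\subset\dots\subset\I_n=\V$ be open sets with $\I_i=\I_{i-1}\cup\{x_i\}$. If all the maps $\Gamma(\I_i,\F)\to\Gamma(\I_{i-1},\F)$ are onto, then $\F$ is flabby. In particular, $\F$ is flabby if and only if $d_x(\F^x)\supseteq\F^{\delta x}$ for all $x$.
\end{lem}
\begin{proof}
Let $m$ be a section over an open set $\I$. Suppose that we have a section over $\I_{i-1}$ which agrees with $m$ on $\I\cap\I_{i-1}$. If $x_i\notin\I$, extend it to $\I_i$ arbitrarily. If $x_i\in\I$, every edge starting at $x_i$ ends in $\I\cap\I_{i-1}$, so we may extend it by $m_{x_i}$.
\end{proof}

\begin{defin}
A sheaf $\F$ is \emph{pure} if
\begin{itemize}
\item[(P1)] every $\F^x$ is free of finite rank;
\item[(P2)] for every $E:x\to y$, the map $\rho_{y,E}$ is onto with kernel $l(E)\F^y$;
\item[(P3)] $\F$ is flabby;
\item[(P4)] $\Gamma(\V,\F)\to\F^x$ is onto for every $x$.
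\end{itemize}
\end{defin}

Conditions (P3) and (P4) together say that $d_x(\F^x)=\F^{\delta x}$ for all $x$. The \emph{canonical sheaf} $\BMP_w$ is the pure sheaf supported on $\{\leq w\}$ such that $\BMP_w^w=R$ and $\ker d_x\subseteq\m\BMP_w^x$ for $x\neq w$. The last condition means that $\BMP_w^x\to\BMP_w^{\delta x}$ is a projective cover, so $\BMP_w$ exists and is unique by descending induction. On Bruhat graphs we take $R=S$, and we write $\BMP_w^J$ in the parabolic case. The symbol $\rk$ denotes the ungraded rank.

\begin{lem}\label{lem_basic}
Let $\F$ be a pure sheaf.
\begin{itemize}
\item[(i)] $\F$ is a direct sum of (shifted) canonical sheaves.
\item[(ii)] For $E:x\to y$ the map $\rho_{x,E}$ is onto. Hence $\rk\F^x\geq\rk\F^y$ whenever $x\leq y$.
\item[(iii)] If $R=S$, the stalks of $\BMP_w$ vanish in negative degrees, and there is a global section $\mathbf 1$ such that $\mathbf 1_x$ is a $k$-basis of the degree zero part of $\BMP_w^x$ for all $x\leq w$.
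\end{itemize}
\end{lem}
\begin{proof}
(i) Write $\F^x$ as the direct sum of a projective cover of $\F^{\delta x}$ and a free module $L_x\subseteq\ker d_x$. By the uniqueness of projective covers, an isomorphism $\F\cong\bigoplus_z\BMP_z\otimes_RL_z$ can be built one vertex at a time from the top.

(ii) This follows from (P2) and (P4) at $y$.

(iii) Suppose that the claim holds on $\{>x\}$, where $x<w$. Each vertex in $(x,w]$ is joined to $w$ by a directed path, so the sections of degree zero over $\{>x\}$ are the multiples of $\mathbf 1$. Thus $\BMP_w^{\delta x}$ is $k$ in degree zero and vanishes below. The same is then true of its projective cover.
\end{proof}

\begin{defin}
Let $s\in\SR$. We say that $\BMP_w$ is \emph{$s$-balanced} if $\rk\BMP_w^y=\rk\BMP_w^{ys}$ for all $y\in\W$.
\end{defin}
This forces $ws<w$, and it is the weakest form of \eqref{eq_main}.

\subsection{Localisation} Let $k$ be a field, $U\subseteq Q_k$ a subspace, and $\W_U$ the group generated by the $t\in\T$ with $\alpha_t\in U$. We use the following results of Dyer (\cite{Dy90}, \cite{Dy91}). The group $\W_U$ is a Coxeter group whose positive roots are the positive real roots lying in $U$. Each coset $\W_Ux$ has a unique minimal element $x_0$, and $z\mapsto zx_0$ identifies the directed Bruhat graph of $\W_U$ with the full subgraph on the coset. Conjugation by $x_0$ is an isomorphism of Coxeter systems $\W_{x_0^{-1}U}\to\W_U$.

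Let $\BMP_{U,v}$ be the canonical sheaf of $v\in\W_U$ over $\Sym(U)$. The next lemma is a moment graph form of the pattern method of Billey and Braden (\cite{BB}).

\begin{lem}\label{lem_loc}
There are integers $n_v\geq0$ such that
\[
\rk\BMP_w^{zx_0}=\sum_{v\in\W_U}n_v\rk\BMP_{U,v}^z\qquad\text{for all }z\in\W_U.
\]
If $\BMP_w$ is $s$-balanced and $\sigma=x_0sx_0^{-1}$ lies in $\W_U$, then $\sigma$ is a simple reflection of $\W_U$, and $\BMP_{U,v}$ is $\sigma$-balanced whenever $n_v>0$.
\end{lem}
\begin{proof}
Localise $\BMP_w$ at the prime ideal $\p=US$. This commutes with taking sections and kills the modules on all edges joining different cosets. Intersect a maximal chain of open sets of $\MG_w$ with $\W_Ux_0$. Lemma \ref{lem_chain} then shows that the restriction of the localised sheaf to this coset is pure over $S_\p$. The map $\Sym(U)\to S_\p$ is flat and sends $U$ into the maximal ideal, so the canonical sheaves over $S_\p$ are the $\BMP_{U,v}\otimes S_\p$. Now Lemma \ref{lem_basic}(i) gives the formula.

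For the second claim, $\sigma$ is simple because $s$ is simple in $\W_{x_0^{-1}U}$. For $z<z\sigma$ we have $\sum_vn_v(\rk\BMP_{U,v}^z-\rk\BMP_{U,v}^{z\sigma})=0$, and no term is negative by Lemma \ref{lem_basic}(ii).
\end{proof}

\section{Pullback of parabolic sheaves}\label{sec_pull}
Let $\W_J$ be finite with longest element $w_J$, and let $y\leq w$ in $\W^J$. The interval $[y,ww_J]$ is the preimage under $\pi$ of $\V=[y,w]\cap\W^J$. For a sheaf $\F$ on $\V$, the \emph{pullback} $\pi^*\F$ (\cite{La12}) has stalk $\F^{\pi(z)}$ at $z$. An edge $E$ inside the fibre of $x$ carries $\F^x/l(E)\F^x$ with the quotient maps. Any other edge carries the module and the maps of its image.

\begin{theor}\label{thm_pull}
Suppose that, for each $s\in J$, no edge of $[y,ww_J]$ is $s$-bad. Then $\pi^*$ takes pure sheaves on $\V$ to pure sheaves, and $\BMP_{ww_J}\cong\pi^*\BMP_w^J$ on $[y,ww_J]$. In particular,
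\[
\BMP_{ww_J}^{yu}\cong(\BMP_w^J)^y\qquad\text{for all }u\in\W_J.
\]
\end{theor}

For $J=\{s\}$, the identity maps of the pullback provide the compatible isomorphisms of stalks and edge modules in \cite{La12}, Theorem 6.1. For a comparison of regular and parabolic sheaves in characteristic zero see also \cite{La14}.

We keep the hypothesis of the theorem in this section. For $x\in\V$, call the roots $x(\alpha_t)$, $t\in\T\cap\W_J$, the \emph{fibre roots} at $x$. They are pairwise independent, and each is independent of the label of every edge of $\V$ at $x$. Indeed, a given fibre root is $\pm xu(\alpha_s)$ for some $u\in\W_J$ and $s\in J$, and all the other roots in question label further edges of $[y,ww_J]$ at $xu$.

\subsection{Two preliminary lemmata} We use the equivariant Schubert classes of Kostant and Kumar, in the form given by Billey (\cite{Bi}; \cite{Ku}, Chapter XI). For a reduced word $z=s_1\cdots s_n$ put $\beta_i=s_1\cdots s_{i-1}(\alpha_{s_i})$ and
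\[
\xi^v(z)=\sum\beta_{i_1}\cdots\beta_{i_m}\in\Sym(Q),
\]
where the sum is over the subwords $s_{i_1}\cdots s_{i_m}$ which are reduced words for $v$. This does not depend on the word chosen for $z$, and $\xi^v(z)\equiv\xi^v(tz)$ modulo $\alpha_t$. So multiplication by $\xi^v$ preserves the sections of any sheaf. Moreover, $\xi^v(z)=0$ unless $z\geq v$, and $\xi^v(v)=\prod_{tv<v}\alpha_t$.

Fix $x\in\V$, a free $S$-module $M$, and a submodule $K$ such that no fibre root at $x$ is a zero divisor on $M/K$. For $O\subseteq\W_J$ let $Z(O,K)$ be the set of families $(m_u)_{u\in O}$ in $K$ such that $m_u-m_{tu}\in x(\alpha_t)M$ whenever $t\in\T$ and $u,tu\in O$.

\begin{lem}\label{lem_fibre}\leavevmode
\begin{itemize}
\item[(i)] The determinant of $(\xi^v(xu))_{u,v\in\W_J}$ is a product of fibre roots at $x$.
\item[(ii)] Every element of $Z(\W_J,K)$ has the form $m_u=\sum_{v\in\W_J}\xi^v(xu)n_v$ with $n_v\in K$.
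\item[(iii)] If $O$ is an upper set, then $Z(\W_J,K)\to Z(O,K)$ is onto.
\end{itemize}
\end{lem}
\begin{proof}
Put $\eta^v(u)=x(\xi^v(u))$. Concatenating reduced words for $x$ and $u$ gives $\xi^v(xu)=\sum\xi^{v_1}(x)\eta^{v_2}(u)$, summed over the factorisations $v=v_1v_2$ in which lengths add. So the functions $u\mapsto\xi^v(xu)$ and the $\eta^v$ differ by a unitriangular matrix over $S$. The matrix $(\eta^v(u))$ is triangular, and (i) follows.

Let $O$ be a lower set, $m\in Z(O,K)$, and $v$ minimal in the support of $m$. Then $m_v$ is divisible in $M$ by each $x(\alpha_t)$ with $tv<v$, hence by their product $\eta^v(v)$. The quotient $n$ lies in $K$. Subtracting $\eta^vn$ removes $v$ from the support and changes $m$ only on $\{\geq v\}$. Repeating this, we write $m$ as a combination of the $\eta^v$ with coefficients in $K$. This proves (ii), and shows that $m$ extends to $\W_J$. Finally, $u\mapsto uw_J$ preserves the congruences and exchanges upper and lower sets, whence (iii).
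\end{proof}

The second lemma is a statement of Leray-Hirsch type (cf.\ \cite{GSZ} for constant coefficients). It replaces Lemma 6.3 of \cite{La12}.

\begin{lem}\label{lem_LH}
If $\F$ is pure and $\I\subseteq\V$, then
$\Gamma(\pi^{-1}\I,\pi^*\F)=\sum_{v\in\W_J}\xi^v\cdot\pi^*\Gamma(\I,\F)$.
\end{lem}
\begin{proof}
Let $m$ be a section over $\pi^{-1}\I$. By Lemma \ref{lem_fibre}(ii) with $K=M=\F^x$, we have $m_{xu}=\sum_v\xi^v(xu)n_{v,x}$ on each fibre. Let $E:x\to x'$ be an edge in $\I$ with label $\alpha_t$. The conditions on the edges $xu\to txu$ read
\[
\sum_v\xi^v(xu)\big(\rho_{x,E}(n_{v,x})-\rho_{x',E}(n_{v,x'})\big)=0\qquad(u\in\W_J).
\]
The module $\F^E$ is free over $S/\alpha_tS$. By Lemma \ref{lem_fibre}(i) and \eqref{eq_nzd}, the determinant of this system is not a zero divisor on it. Hence each $(n_{v,x})_{x\in\I}$ is a section of $\F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_pull}} Let $\F$ be pure. Conditions (P1), (P2) and (P4) pass to $\pi^*\F$ at once. For (P3) we apply Lemma \ref{lem_chain}, running through the fibres from the top and through each fibre from the top.

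So let $\I$ and $\I\cup\{x\}$ be open in $\V$, with $x\notin\I$. Let $O\subseteq\W_J$ be an upper set and $m$ a section over $\pi^{-1}\I\cup xO$. By Lemma \ref{lem_LH} and the flabbiness of $\F$, the restriction of $m$ to $\pi^{-1}\I$ extends to a global section. Subtracting it, we may assume that $m$ vanishes on $\pi^{-1}\I$. Such sections are exactly the elements of $Z(O,K)$ for $M=\F^x$ and $K=\ker d_x$. Since $M/K$ embeds in $\bigoplus_{E:x\to x'}\F^E$, no fibre root at $x$ is a zero divisor on it. By Lemma \ref{lem_fibre}(iii), $m$ extends to the whole fibre. Thus $\pi^*\F$ is pure.

Now let $\F=\BMP_w^J$ and $z\neq ww_J$. If $\pi(z)\neq w$, then $\ker d_z\subseteq\ker d_{\pi(z)}\subseteq\m\F^{\pi(z)}$. If $\pi(z)=w$, an edge $E$ of the fibre starts at $z$, and $\ker d_z\subseteq l(E)S\subseteq\m$. Therefore $\pi^*\F$ is the canonical sheaf.\qed

\begin{rem}
For $J=\{s\}$ the edges at $y$ and $ys$ may be allowed to be $s$-bad. They matter only in the last step of the proof of (P3), where one can simply put $m_y=m_{ys}$.
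\end{rem}

\section{The converse}
\subsection{Minimal bad elements} The ring $k$ is still arbitrary.

\begin{prop}\label{prop_min}
Let $v$ be minimal in the Bruhat order among the elements such that $vs<v$ and $\MG_v$ has an $s$-bad edge. Then an $s$-bad edge ends at $v$, and $\BMP_v$ is not $s$-balanced.
\end{prop}
\begin{proof}
Since $v\neq s$, there is $s'\in\SR$ such that $u=s'vs$ has length $\ell(v)-2$. Then $[u,v]=\{u,us,s'u,v\}$, where $us=s'v$ and $s'u=vs$. By minimality, $\MG_{us}$ has no $s$-bad edge.

We first find all $s$-bad edges $x\to x'$ of $\MG_v$. By minimality, the larger of $x'$ and $x's$ is $v$. Up to right multiplication by $s$, we may therefore assume $x'=v$. Left multiplication by $s'$ preserves the orientation of the edges not labelled $\alpha_{s'}$. So if $x\neq s'v$, then $s'x\to s'v$ is an $s$-bad edge of $\MG_{us}$, which is impossible. Thus the $s$-bad edges of $\MG_v$ are exactly $s'v\to v$ and $u\to s'u$. In particular there is an element
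\[
0\neq\mu\in k\alpha_{s'}\cap k\,u(\alpha_s).
\]

Distinct simple roots are independent, so $u\neq e$. Let $y$ be obtained by deleting the first letter of a reduced word for $u$. Then $ys>y$ and $ys\neq u$, and no edge starting at $y$ is $s$-bad. We claim that $\MG_v$ has an edge $E_0$ from $y$ to a vertex other than $u$ and $ys$. The interval $[y,vs]$ has length two, so it has a middle element $z\neq u$. If $z\neq ys$, take $y\to z$. If $z=ys$, then $ys\to vs$ is an edge, hence so is $y\to v$.

Define $m$ on $(y,v]$ by $m_u=\mu\mathbf 1_u$ and $m_x=0$ for $x\neq u$. The only edges at $u$ inside $(y,v]$ have labels $\alpha_{s'}$ and $u(\alpha_s)$, so $m$ is a section of $\BMP_v$. Extend it by an element $m_y\in\BMP_v^y$ of degree $2$.

Suppose that $\rk\BMP_v^y=\rk\BMP_v^{ys}$, and let $c=y(\alpha_s)$ be the label of $y\to ys$. By Lemma \ref{lem_basic}(ii), this edge gives a surjection $\BMP_v^y/c\BMP_v^y\to\BMP_v^{ys}/c\BMP_v^{ys}$ between free $S/cS$-modules of equal rank, which must be bijective. As $m_{ys}=0$, Lemma \ref{lem_basic}(iii) gives $m_y=\kappa c\mathbf 1_y$ with $\kappa\in k$. The condition on $E_0$ says that $\kappa c\in k\,l(E_0)$. Since $E_0$ is not $s$-bad, $\kappa=0$. The condition on $y\to u$ now says that $\mu$ is a multiple of the label of this edge. But this label is independent of $u(\alpha_s)$, so $\mu=0$, a contradiction.
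\end{proof}

\begin{theor}\label{thm_main}
Let $ws<w$. The following are equivalent.
\begin{itemize}
\item[(i)] $\MG_w$ has no $s$-bad edge.
\item[(ii)] $\BMP_v\cong\pi^*\BMP_{vs}^{\{s\}}$ for all $v\leq w$ with $vs<v$.
\item[(iii)] $\BMP_v^y\cong\BMP_v^{ys}$ as graded $S$-modules for all $y\leq v\leq w$ with $vs<v$.
\item[(iv)] $\BMP_v$ is $s$-balanced for all $v\leq w$ with $vs<v$.
\end{itemize}
\end{theor}
\begin{proof}
Theorem \ref{thm_pull} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Proposition \ref{prop_min} gives (iv)$\Rightarrow$(i).
\end{proof}

\begin{exa}\label{ex_G2}
Let $\W$ be of type $G_2$, with $\alpha_s$ long and $\alpha_t$ short, and let $k=\FF_3$. The three long positive roots become proportional, and all other pairs of positive roots are independent. Proposition \ref{prop_min} applies to $v=sts$ and gives $\rk\BMP_{sts}^e>\rk\BMP_{sts}^s$.

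Nevertheless, for $w=tsts>v$ all stalks of $\BMP_w$ on $[e,w]$ have rank one. Indeed, there are no $t$-bad edges. So Theorem \ref{thm_main} and the equality $\rk\BMP_w^y=\rk\BMP_{w^{-1}}^{y^{-1}}$ (\cite{La12}, Theorem 5.1) give $\rk\BMP_w^y=\rk\BMP_w^{ty}$. It remains to treat $y=tst,ts,t$ in turn. Only one edge starts at $tst$. For $y=ts$, the module $\BMP_w^{\delta y}$ consists of the pairs with equal constant terms in $S/\alpha S\oplus S/\beta S$, for independent roots $\alpha,\beta$, so it is cyclic. The same description holds for $y=t$: the components on the long edges $t\to ts$ and $t\to st$ coincide, because $ts$ and $st$ are joined to $sts$ by long edges.
\end{exa}

\subsection{Reduction modulo $p$} Here we indicate the coefficient ring by a subscript.

\begin{theor}\label{thm_red}
For $w\in\W$ and a prime $p$ the following are equivalent.
\begin{itemize}
\item[(i)] $\BMP_{v,\FF_p}$ is $s$-balanced for all $v\leq w$ and $s\in\SR$ with $vs<v$.
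\item[(ii)] For all $v\leq w$, the labels of the edges ending at $v$ are pairwise independent over $\FF_p$.
\item[(iii)] $\BMP_{v,\FF_p}\cong\BMP_{v,\ZZ_p}\otimes\FF_p$ for all $v\leq w$.
\end{itemize}
\end{theor}
\begin{proof}
By Theorem \ref{thm_main}, (i) says that over $\FF_p$ the graph $\MG_v$ has no $s$-bad edge whenever $vs<v\leq w$. This follows from (ii) by the first claim of Proposition \ref{prop_min}. Conversely, the edges ending at $v=s_1\cdots s_n$ have the labels $\beta_1,\dots,\beta_n$ of Section \ref{sec_pull}. If $\beta_i,\beta_j$ are dependent and $i<j$, then an $s_j$-bad edge ends at $s_1\cdots s_j$. So (i) and (ii) are equivalent. There are no bad edges over $\ZZ_p$, so (iii) implies (i).

Assume (i). For a pure sheaf $\F$ over $\ZZ_p$ put $\overline\F=\F\otimes\FF_p$. Say that $\F$ has \emph{good reduction} if $\Gamma(\I,\F)\to\Gamma(\I,\overline\F)$ is onto for all open $\I$. This property passes to direct summands and implies that $\overline\F$ is pure.

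It also implies that $\ker d_x\to\ker\overline d_x$ is onto. To see this, extend an element of $\ker\overline d_x$ by zero to $\{\geq x\}$ and lift it to a section $m$. The edge modules have no $p$-torsion, so on $\{>x\}$ we have $m=pm'$ for a section $m'$. After extending $m'$ to $x$, the element $m_x-pm'_x$ is the required lift. Consequently, if $\BMP_{v,\ZZ_p}$ has good reduction, its reduction is the canonical sheaf.

We prove that $\BMP_{v,\ZZ_p}$ has good reduction by induction on $v\leq w$, using a form of Fiebig's translation functor (\cite{Fie11}). The case $v=e$ is trivial. Let $vs<v$ and $J=\{s\}$, and view $\F=\BMP_{vs,\ZZ_p}$ as a sheaf on $\MG_v$. For $x\in\W^J$ with $x\leq vs$ put $\HH^x=\Gamma(\{x,xs\},\F)$. By (P2) there is an exact sequence
\[
0\longrightarrow\F^{xs}\xrightarrow{\ x(\alpha_s)\ }\HH^x\longrightarrow\F^x\longrightarrow0,
\]
in which the first map raises degrees by $2$. So $\HH^x$ is free and its formation commutes with reduction. The function $\xi^s-\xi^s(x)$ takes the values $0$ at $x$ and $x(\alpha_s)$ at $xs$. Together with (P4), this shows that the global sections of $\F$ map onto $\HH^x$.

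For a parabolic edge $E:x\to x'$ let $E_1,E_2$ be the edges over it, and let $\HH^E$ be the image of $\HH^{x'}$ in $\F^{E_1}\oplus\F^{E_2}$. By the last observation it contains the image of $\HH^x$. The kernel of $\HH^{x'}\to\HH^E$ is $l(E)\HH^{x'}$ by \eqref{eq_nzd}, since $l(E)$ and $x'(\alpha_s)$ are independent. We obtain a sheaf $\HH$ with $\Gamma(\I,\HH)=\Gamma(\pi^{-1}\I,\F)$, and it is pure.

By (i) the same construction applies to $\overline\F$, and it yields $\overline\HH$. Hence $\HH$ has good reduction. By Theorem \ref{thm_pull}, both $\pi^*\HH$ and its reduction $\pi^*\overline\HH$ are pure. By Lemma \ref{lem_LH}, all global sections of the latter lift, so by flabbiness $\pi^*\HH$ has good reduction. Its stalk at $v$ is non-zero, so a shift of $\BMP_{v,\ZZ_p}$ is a direct summand of it.
\end{proof}

\begin{rem}
The GKM-condition always holds over $\ZZ_p$. By \cite{FW}, Theorem 1.1, the stalks of $\BMP_{v,\ZZ_p}$ are therefore those of an indecomposable parity sheaf, and their graded ranks are the $p$-Kazhdan-Lusztig polynomials. So (ii) is necessary and sufficient for the Braden-MacPherson algorithm over $\FF_p$ to compute these polynomials for all $v\leq w$.
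\end{rem}

\section{Affine Weyl groups}
Let $\W$ be of affine type, twisted or not. It acts on a Euclidean space with fundamental alcove $A$. Let $k$ be a field of characteristic $p>0$, and assume that
\begin{equation}\label{eq_good}
\begin{gathered}
p\geq5,\quad\text{or $p=3$ and $\W$ is not of type $\widetilde G_2$,}\\
\text{or $p=2$ and the Cartan matrix is symmetric.}
\end{gathered}
\end{equation}

\begin{theor}\label{thm_aff}
Let $ws<w$. Then \eqref{eq_main} holds if and only if $\BMP_w$ is $s$-balanced, and this happens exactly in the following cases:
\begin{itemize}
\item[(i)] $|\SR|\geq3$ and $\MG_w$ has no $s$-bad edge;
\item[(ii)] $|\SR|=2$, and $\ell(w)\leq p$ or $p\mid\ell(w)$.
\end{itemize}
\end{theor}

Given a class of parallel reflecting hyperplanes, we number its members $H_i$, $i\in\ZZ$, consecutively, with $A$ between $H_0$ and $H_1$. The region between $H_j$ and $H_{j+1}$ is \emph{strip $j$}. Under \eqref{eq_good}, non-proportional roots of the finite root system remain independent over $k$, as one checks in rank two. The list of real roots in \cite{Kac}, Proposition 6.3, then gives the following two facts.
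\begin{itemize}
\item Up to non-zero scalars, the root of $H_i$ in $Q_k$ is $\gamma+i\delta$, where $\gamma,\delta$ are linearly independent and $\delta$ is a multiple of the null root.
\item The plane $k\gamma+k\delta$ contains no real root of another class.
\end{itemize}
So for this plane $U$ the group $\W_U$ is the infinite dihedral group $D$ generated by the class. For the line $U=k(\gamma+i\delta)$, the group $\W_U$ is generated by the reflections in the $H_{i'}$ with $i'\equiv i\pmod p$.

\subsection{The infinite dihedral group} We identify $D$ with $\ZZ$ through its action on the strips. Then $j$ has length $|j|$, and $i$ is below $j$ in the Bruhat order, written $i\prec j$, if and only if $|i|<|j|$. Two vertices $i,j$ are adjacent if and only if $i+j$ is odd, and the label is
\[
\lambda(i,j)=\gamma+\tfrac{i+j+1}2\,\delta.
\]
Call two distinct vertices \emph{twins} if they are congruent modulo $2p$. For $j\neq j'$, the labels $\lambda(i,j)$ and $\lambda(i,j')$ are equal if $j,j'$ are twins and independent otherwise.

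\begin{prop}\label{prop_dih}
Let $v\in D$ have length $n\geq1$ and right descent $\sigma$, and let $\BMP$ be its canonical sheaf over $R=k[\gamma,\delta]$. If $n\leq p$ or $p\mid n$, all stalks of $\BMP$ on $[e,v]$ are isomorphic to $R$. Otherwise $\BMP$ is not $\sigma$-balanced.
\end{prop}
\begin{proof}
By symmetry we may take $v=n$, so the vertices are $1-n,\dots,n$. Consider the constant sheaf, with stalks $R$ and edge modules $R/l(E)R$. It agrees with $\BMP$ on an open set provided that, for each $y\neq n$ in this set, every section $m$ over $\{\succ y\}$ extends to $y$. This is true in each of the following situations.

(a) \emph{$y$ has a twin $y'\succ y$.} Put $m_y=m_{y'}$.

(b) \emph{There are no twins in $\{\succeq y\}$.} Let $g=n-|y|$. Above $y$ there are $g$ neighbours $j$ of $y$ and $g-1$ other vertices $i$. The elements $a_j=(y+j+1)/2$ are distinct in $k$, and so are the $b_i=(i-y)/2$. We may assume $m$ homogeneous of degree $2d$. Setting $\delta=1$ and $X=-\gamma$ turns its components into polynomials in $X$ of degree at most $d$, with $m_i(a_j+b_i)=m_j(a_j+b_i)$. We need $m_y$ of degree at most $d$ with $m_y(a_j)=m_j(a_j)$. If $d\geq g-1$, it exists by interpolation. If $d\leq g-2$, choose $\kappa_i\in k$ such that $F(0)=\sum_i\kappa_iF(b_i)$ for all polynomials $F$ of degree at most $g-2$. Then $m_y(X)=\sum_i\kappa_im_i(X+b_i)$ is a solution.

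If $n\leq p$, then (b) holds for every $y$. If $p\mid n$, add $2n$ to the negative vertices. This turns $\{\succeq y\}$ into a set of consecutive integers with $y$ at one end, so (a) or (b) holds. The first claim is proved.

Now let $n=\nu+c$, where $\nu$ is a positive multiple of $p$ and $0<c<p$. The set
\[
\Omega=\{\nu-c+1,\dots,\nu+c\}\cup\{-\nu-c+1,\dots,-\nu+c\}
\]
is open, and its twins are exactly the pairs $\{j,j-2\nu\}$. For $y\in\Omega$, (a) holds if $|y|<\nu$ and (b) holds if $|y|\geq\nu$. So $\BMP$ is constant on $\Omega$.

Put $z=\nu-c$ and $y=z-1$. Right multiplication by $\sigma$ exchanges $y$ and $z$, and $\{\succ y\}=\Omega\cup\{z\}$. The twins $-z$ and $n$ are both joined to $y$, with the same label $\lambda$. Let $\Pi$ be the product of the $c$ distinct labels $\lambda(n,j)$ with $j\in\Omega$. As $c<p$, the vertex $y$ has no twin in $\Omega$, so $\lambda$ does not divide $\Pi$. Every section $m$ over $\{\succ y\}$ satisfies $m_{-z}-m_n\in\Pi R$. Hence, with $E$ the edge $y\to z$, there is a map
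\[
\BMP^{\delta y}\longrightarrow\BMP^z/l(E)\BMP^z\ \oplus\ \Pi\cdot(R/\lambda R),\qquad m\mapsto(m_z,\,m_{-z}-m_n).
\]
Its first component is onto by (P4). The family with value $\Pi$ at $-z$ and $0$ elsewhere is a section, since $-z$ is not adjacent to $z$, and it maps to $(0,\Pi)$. So the map is onto, and $\rk\BMP^y\geq\rk\BMP^z+1$.
\end{proof}

This proves Theorem \ref{thm_aff} for $|\SR|=2$.

\subsection{Strings of alcoves} Define a function on alcoves by $f(xA)=\rk\BMP_w^{x^{-1}}$. A \emph{string} for a parallel class is an orbit of alcoves under its group $D$. We write it as $(C_j)_{j\in\ZZ}$, with $C_j$ in strip $j$. The class of $s$ is always numbered so that $s$ is the reflection in $H_1$.

\begin{lem}\label{lem_string}\leavevmode
\begin{itemize}
\item[(F1)] If $C'$ is the mirror image of $C$ in a hyperplane separating $C$ from $A$, then $f(C')\geq f(C)$. In particular, on any string $f(C_i)\geq f(C_j)$ when $|i|<|j|$.
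\item[(F2)] Let $\nu$ be a positive multiple of $p$, and let $\nu-2p<j<\nu$ with $\nu+j$ odd. If a string has $f(C_{j+2p})=f(C_{j-2\nu})=0$, then $f(C_j)\geq f(C_\nu)+f(C_{-\nu})$. The same holds with all indices negated.
\item[(F3)] If $\BMP_w$ is $s$-balanced, then on each string for the class of $s$ the function $f$ is a sum of indicator functions of sets $\{C_{1-n},\dots,C_n\}$ with $n\leq p$ or $p\mid n$.
\end{itemize}
\end{lem}
\begin{proof}
(F1) is Lemma \ref{lem_basic}(ii). Inversion takes a coset $\W_Ux_0$ to the coset $\W_{x_0^{-1}U}x_0^{-1}$, and lower intervals to lower intervals. So (F3) follows from Lemma \ref{lem_loc} and Proposition \ref{prop_dih}.

If $U$ is a line, every $\BMP_{U,v}$ is constant on $[e,v]$. Indeed, all components of a section of the constant sheaf over $(y,v]$ are congruent to $m_v$ modulo the common label, so $m_y=m_v$ extends it. By Lemma \ref{lem_loc}, $f$ is therefore a sum of indicator functions of lower intervals on each orbit of the group $D'$ generated by the reflections in the $H_i$ with $i\equiv(\nu+j+1)/2\pmod p$.

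The $D'$-orbit of $C_\nu$ consists of the $C_i$ with $i\equiv\nu$ or $i\equiv j\pmod{2p}$. With respect to $D'$, both $C_{\pm\nu}$ have length $\nu/p$, and $C_j$ has length $\nu/p-1$. The two elements of length $\nu/p+1$ are $C_{j+2p}$ and $C_{j-2\nu}$. If $f$ vanishes on these, none of the intervals contains both of $C_{\pm\nu}$, while an interval containing one of them contains $C_j$. This proves (F2). Reversing the numbering of the class negates the indices.
\end{proof}

From now on $H_i$ and the word strip refer to the class of $s$. Let $N$ be the largest index of a strip meeting the support of $f$. The support is stable under $s$, so it lies between $H_{1-N}$ and $H_{1+N}$. An $s$-bad edge of $\MG_w$ is a pair of alcoves of the support exchanged by the reflection in some $H_{1+ip}$, $i\neq0$. Using (F1), we get
\begin{equation}\label{eq_N}
\MG_w\text{ has no $s$-bad edge}\iff N\leq p.
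\end{equation}

\subsection{Proof of Theorem \ref{thm_aff}} Let $|\SR|\geq3$. In view of Theorem \ref{thm_main} and \eqref{eq_N}, we assume that $\BMP_w$ is $s$-balanced and $N>p$, and seek a contradiction. By (F3), $p$ divides $N$, so $N\geq2p$. Every $n$ occurring in (F3) is equal to $N$ or at most $N-p$. Therefore
\begin{equation}\label{eq_flat}
f(C_N)=f(C_{N-1})=\dots=f(C_{N-p+1})
\end{equation}
on every string for the class of $s$.

\subsubsection{Reduction to the plane} Choose a class of hyperplanes at an angle of $60^\circ$ or $45^\circ$ to $H_1$. Together with the class of $s$ it generates a group $\W'$ of type $\widetilde A_2$ or $\widetilde C_2$, whose hyperplanes form three or four full classes. Restrict $f$ to a $\W'$-orbit which meets the support in strip $N$. Each alcove of $\W'$ contains exactly one member of the orbit. So we obtain a function on the triangles of a plane arrangement, which satisfies (F1), (F2) and \eqref{eq_flat}. We denote it by $f$ again, and the triangle containing $A$ by $A$.

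There are affine coordinates $(a,b)$ and an affine function $h$ such that $H_i=\{h=i\}$, the lines $a\in\ZZ$ and $b\in\ZZ$ are two further classes, and one of the following holds.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\text{type}&h&\text{fourth class}&\text{vertices of }A\\\hline
\text{I}&\widetilde A_2&a+b&\text{none}&(0,0),(1,0),(0,1)\\
\text{II}&\widetilde C_2&(a+b+1)/2&a-b\text{ odd}&(0,0),(1,0),(0,1)\\
\text{III}&\widetilde C_2&a+b&a-b\in\ZZ&(0,0),(1,0),(\frac12,\frac12)
\end{array}
\]
The line $H_1$ contains the hypotenuse of $A$ in case II and a leg in case III. The reflection in $a=i$ sends $(a,b)$ to $(2i-a,a+b-i)$ in case I, and to $(2i-a,b)$ otherwise. If $p=2$, we are in case I.

\subsubsection{Constancy near the boundary} Call a point of $\ZZ^2$ \emph{marked} if $a,b\geq1$, and either $h=N$, or $h=N-1$ and $p\geq3$. We claim that
\begin{equation}\label{eq_r}
\text{$f$ takes one and the same value $r>0$ on all triangles with a marked vertex.}
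\end{equation}

Let $P$ be marked. Identify the triangles at $P$ with the stabiliser of $P$, a dihedral group of order $6$ or $8$, so that $e$ corresponds to the sector containing $A$. By (F1), $f$ is weakly decreasing for the resulting Bruhat order. The sector of $A$ lies in $\{a<a(P),\,b<b(P)\}$, so it is not bounded by the line $h=h(P)$. The reflection $\tau$ in this line thus has length $3$, and by \eqref{eq_flat} it preserves $f$ on the triangles at $P$. If $w_0$ is the longest element, $\tau w_0$ has length at most $1$, and
\[
f(w_0)=f(\tau w_0)\geq f(\tau)=f(e).
\]
So $f$ is constant around $P$. The marked points are connected by sides of triangles: use the steps $\pm(1,-1)$ and $\pm(1,0)$ in case I, $(\pm1,\pm1)$ in case II, and $\pm(1,0)$ and $\pm(0,1)$ in case III. Hence the constant $r$ does not depend on $P$.

To see that $r>0$, take a generic point of a triangle of the support in strip $N$. Move it straight towards $A$ until just before it meets $H_N$. If now $a<1$, slide it parallel to $H_N$ until just before $a=1$, and likewise if $b<1$. Every line is crossed towards $A$, so by (F1) we stay in the support. The last triangle has a side on $H_N$ which meets $\{a,b\geq1\}$, hence it has a marked vertex. This proves \eqref{eq_r}.

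In the next two steps all strings are taken for the class $a\in\ZZ$, with $C_j$ contained in $\{j<a<j+1\}$.

\subsubsection{Cases I and II, for $p\geq3$} Let $P$ be the point of $H_N$ with $a=p+1$. It is marked, since $N\geq2p$. Consider the string in which $C_{p+1}$ has the vertices
\[
P,\ P+(0,1),\ P+(1,0)\ \text{ in case I},\qquad P,\ P+(0,1),\ P+(1,1)\ \text{ in case II}.
\]
Then $C_{p+2}$ has the vertex $P+(2,0)$, respectively $P+(2,1)$, at which $h>N+1$. The triangle $C_{p-3}$ has the vertex $P+(-3,2)$, respectively $P+(-3,1)$, at which $a=p-2$ and $h=N-1$. This vertex is marked. Hence
\[
f(C_{p+2})=0,\qquad f(C_{p+1})=f(C_{p-3})=r.
\]
By (F1), $f(C_{\pm p})\geq r$ and $f(C_{3p-3})=f(C_{-p-3})=0$. Now (F2) with $\nu=p$ and $j=p-3$ gives $r\geq2r$, a contradiction.

\subsubsection{Case III} Put $\nu=N-p$. The diagonals cut the square $[j,j+1]\times[p-1,p]$ into four triangles. Let $T_j$ be the top one. Let $C_j$ be the left one if $j+\nu$ is odd, and the right one otherwise. Both $(T_j)$ and $(C_j)$ are strings. The points $(\nu+1,p-1)$, $(\nu,p)$ and $(\nu-1,p)$ are marked, and $T_{\nu+1}$ lies in strip $N+1$. So
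\[
f(C_{\nu+1})=f(C_{\nu-1})=f(T_\nu)=f(T_{\nu-2})=r,\qquad f(T_{\nu+1})=0.
\]
If $f(C_{-\nu-1})=0$, then also $f(C_{\nu-1+2p})=0$, and (F2) with $j=\nu-1$ gives $r\geq f(C_\nu)+f(C_{-\nu})\geq2r$. Thus $f(C_{-\nu-1})>0$.

The line $a+b=p-\nu-1$ separates $C_{-\nu-1}$ from $A$ and reflects it to $T_{-\nu-1}$. So $f(T_{-\nu})\geq f(T_{-\nu-1})>0$. On the other hand $f(T_{\nu+1})=f(T_{1-\nu-2p})=0$. By (F1), and (F2) with $j=\nu-1$ and negated indices,
\[
r=f(T_{\nu-2})\geq f(T_{1-\nu})\geq f(T_\nu)+f(T_{-\nu})>r,
\]
a contradiction.

\subsubsection{Case I, for $p=2$} Let $U'\subseteq Q_k$ be the span of the roots of $\W'$. It has the simple roots of $\W'$ as a basis. Every non-zero class of the $A_2$ lattice modulo $2$ contains a root, and non-proportional finite roots are independent, so $\W_{U'}=\W'$. Take $x\leq w$ such that $x^{-1}$ maps the fundamental alcove into strip $N$, and apply Lemma \ref{lem_loc} to the coset $x\W'=\W_{xU'}x$. A summand whose support contains $x$ is a balanced canonical sheaf of type $\widetilde A_2$ with the same $N$. So we may assume that $\W=\W'$.

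The norm $\|(a,b)\|=\max(|a|,|b|,|a+b|)$ is invariant under the stabiliser of the origin. Reflect a point $q$ in a line of the arrangement which weakly separates it from the origin. The image lies between $q$ and its mirror image in the parallel line through the origin, so the norm does not increase. It follows that $\|zq\|\leq\|w^{-1}q\|$ for all $z\leq w^{-1}$ and all vertices $q$ of $A$.

By \eqref{eq_r}, the points $(1,N)$, $(2,N-1)$ and $(3,N-2)$ are vertices of triangles of the support. They represent the three orbits of vertices. Hence all vertices of $w^{-1}A$ have norm at least $N+1$. The stabiliser of the origin moves $w^{-1}A$ to a triangle in $\{a,b>0\}$, which is in the support by (F1). There the norm equals $h$, so this triangle lies beyond $H_{N+1}$. This contradicts the definition of $N$ and completes the proof.\qed

\subsection{Consequences}
\begin{cor}
Assume \eqref{eq_good} and $|\SR|\geq3$.
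\begin{itemize}
\item[(i)] For each $s$, only finitely many $\BMP_w$ are $s$-balanced. In particular, for only finitely many $w$ are the graded ranks of all stalks of $\BMP_w$ given by the Kazhdan-Lusztig, or by the $p$-Kazhdan-Lusztig, polynomials.
\item[(ii)] Let $J\subsetneq\SR$ and $w\in\W^J$. Then $\BMP_{ww_J}^{yu}\cong(\BMP_w^J)^y$ for all $y\leq w$ in $\W^J$ and all $u\in\W_J$ if and only if $\MG_{ww_J}$ has no $s$-bad edge for any $s\in J$.
\item[(iii)] In untwisted type, let $\W_0$ be the finite Weyl group, $\lambda$ a dominant element of its coroot lattice, and $w$ the longest element of $\W_0t_\lambda\W_0$, where $t_\lambda$ is the translation by $\lambda$. Let $s\in\SR\cap\W_0$, and let $\theta_s$ be the dominant root in $\W_0\alpha_s$. Then \eqref{eq_main} holds if and only if $\langle\theta_s,\lambda\rangle<p$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Let $t$ be the reflection in $H_{p+1}$. The edge $e\to t$ is $s$-bad. Proper parabolic subgroups are finite, so every long enough factor of a reduced word contains all the generators. Hence all but finitely many $w$ satisfy $w\geq t$. For the second claim, note that both families of polynomials are invariant under $y\mapsto ys$ when $ws<w$.

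(ii) Combine Theorems \ref{thm_pull} and \ref{thm_aff}.

(iii) The support of $f$ consists of the alcoves with a vertex at a point of the coroot lattice in the convex hull of $-\W_0\lambda$. So $N=\langle\theta_s,\lambda\rangle+1$, and \eqref{eq_N} applies.
\end{proof}

\end{document}
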